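\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cS{\mathcal S}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cM{\mathcal M}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\sn{\mathsf n}\def\sw{\mathsf s}\def\se{\mathsf e}\def\sT{\mathsf T}
\def\Iw{\mathrm{Iw}}\def\GL{\mathrm{GL}}\def\gr{\mathrm{gr}}
\def\inn{\mathrm{in}}\def\out{\mathrm{out}}\def\Ind{\mathrm{Ind}}
\def\ad{\mathrm{ad}^0}\def\Sel{\mathrm{Sel}}\def\pr{\mathrm{pr}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
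\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The optimal spectral halo for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, possibly $2$, that splits completely in a totally real field $F$. Near the boundary of weight space, we cut the eigenvariety of a definite quaternion algebra over $F$ into finite pieces along an explicit set of values of the ratios $v_p(a_\fp)/v_p(T_\fp)$, and we compute the rank of each piece from mod $p$ forms. Consecutive cuts are at distance $1$ or $2$, against $2(p-1)$ in the theorem of Ren and Zhao. For $p\ge7$ we show that no other cut is possible in general; in particular their refined halo conjecture is false. For every odd $p$ we prove that conjecture on the part of the eigenvariety whose residual representation is reducible at the primes above $p$.
\end{abstract}
\maketitle
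\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coleman and Mazur \cite{CM} asked whether slopes along a component of the eigencurve go to zero near the boundary of weight space. After the $2$-adic work of Buzzard and Kilford \cite{BK}, the question became the halo conjecture: over a boundary annulus the eigencurve should fall into finite pieces, on which the slope is proportional to the valuation of the weight parameter. Liu, Wan and Xiao \cite{LWX} proved this for definite quaternion algebras over $\QQ$, and Diao and Yao \cite{DY} for the Coleman--Mazur eigencurve. Ren and Zhao \cite{RZ} obtained a decomposition over totally real fields, which we now recall.

Let $F$ be totally real, let $p$ split completely in $F$, and let $(\fp_i)_{i\in I}$ be the primes above $p$. Put $q=p$ for odd $p$ and $q=4$ for $p=2$. A weight is a character $(\nu,\mu)$ of $(\cO_F\otimes\ZZ_p)^\times\times\ZZ_p^\times$. It gives characters $\kappa_i=\nu_i^{-2}\mu$ of $\ZZ_p^\times$ and parameters $T_i=\kappa_i(\exp q)-1$. We fix a connected component $\cW$ of weight space. On it, $\kappa_i$ restricts to $\zeta\mapsto\zeta^{r_i}$ on $\mu_{p-1}$, for some $r_i\in\ZZ/(p-1)$.

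Let $D/F$ be a totally definite quaternion algebra split above $p$, and let $K^p$ be a tame level. Let $w:\cX\to\cW$ be Buzzard's eigenvariety \cite{Bu}, with its coherent sheaf $\cM$ of finite slope forms and the eigenvalues $a_i$ of the operators $U_i$ at $\fp_i$. A superscript $>\varrho$ denotes the locus where $|T_i|>\varrho$ for all $i$. The \emph{normalized slopes} of $x\in\cX^{>1/p}$ are
\[
s_i(x)=v_p(a_i(x))/v_p(T_i(x)).
\]
A discrete set $\Sigma\subset[0,\infty)$ containing $0$ divides $[0,\infty)$ into \emph{cells}: the points of $\Sigma$, and the open intervals between consecutive points.

\begin{theorem}[Ren--Zhao]\label{T:RZ}
Let $p$ be odd and $\Sigma=(p-1)\cdot\{0,1,3,5,\dots\}$. For each tuple $(C_i)$ of cells of $\Sigma$, the locus in $\cX^{>1/p}$ where $s_i\in C_i$ for all $i$ is open and closed, and is finite over $\cW^{>1/p}$.
\end{theorem}

Our aim is to find the largest set of cuts for which this holds. For $r\in\ZZ/(p-1)$ and $k\ge0$, let $b_k\in[0,p-2]$ be congruent to $r-2k$. In the list $0,1,2,\dots$ do the following for every $k$:
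\[
\text{delete }(p-1)k+b_k,\quad\text{insert }(p-1)k+\tfrac{b_k}2\text{ and }(p-1)k+\tfrac{b_k+p-1}2 .
\]
Call the resulting sequence $h_0\le h_1\le\cdots$, and let $\Sigma_r$ be the set of integers in it. Thus
\[
\Sigma_r=\Big\{c\in\ZZ_{\ge0}\ :\ (p-1)\mid c\ \text{ or }\ c+2\big\lfloor\tfrac c{p-1}\big\rfloor\not\equiv r \bmod (p-1)\Big\}.
\]
For $p=2$ we have $h_n=n/2$ and $\Sigma_r=\ZZ_{\ge0}$. For $p=5$ and $r=0$ the sequence begins $0,1,2,2,3,4,5,5,7,7,8$. At a place $i$, the sequence $h_n$ is always the one attached to $r_i$.

\begin{theorem}\label{T:main}
Let $p$ be any prime that splits completely in $F$.
\begin{enumerate}
\item There is a decomposition $\cX^{>1/p}=\bigsqcup_C\cX_C$, indexed by tuples $C=(C_i)$ with $C_i$ a cell of $\Sigma_{r_i}$, such that $s_i\in C_i$ on $\cX_C$. Each $\cX_C$ is finite over $\cW^{>1/p}$, and $w_*(\cM|_{\cX_C})$ is a vector bundle.
\item If $K^p$ is $p$-neat, this bundle has rank $d_C$, the number of mod $p$ eigenforms specified in Definition~\ref{D:rank}.
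\end{enumerate}
\end{theorem}

The condition in (2) is defined in \S\ref{S:forms}. It holds for all sufficiently small $K^p$, and for all $K^p$ if $p\ge5$. Our second theorem says that $\Sigma_r$ cannot be enlarged, even after shrinking the boundary region.

\begin{theorem}\label{T:opt}
Let $p\ge7$, $r\in\ZZ/(p-1)$, and let $c>0$ be a real number not in $\Sigma_r$. There are a real quadratic field $F$ in which $p=\fp_1\fp_2$ splits, and $D$, $K^p$, $\cW$ with $r_1=r$, with the following property. For every $\varrho\in[1/p,1)$, some connected component of $\cX^{>\varrho}$ contains both a point with $s_1<c$ and a point with $s_1\ge c$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The cells in Theorem~\ref{T:main} have length at most $2$. The case $p=2$ was left open in \cite{RZ}, and the pieces there were not counted. For $F=\QQ$ the theorem refines the decomposition of \cite{LWX}, which cuts at the multiples of $p-1$ (of $2$, if $p=2$). The same is true for the one-dimensional partial eigenvarieties of Johansson and Newton \cite{JN}, when the other weights lie in the boundary region.
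\item The closest finer results concern locally reducible residual representations. For $p\ge11$ and very generic ones, Liu, Truong, Xiao and Zhao \cite{LTXZ} determine all slopes by proving the ghost conjecture of Bergdall and Pollack. Their work gives the slopes in Theorem~\ref{T:refined} below in that case. See Wang \cite{Wa} for non-generic cases and An \cite{An} for consequences for deformation rings. Theorem~\ref{T:main} makes no assumption on residual representations.
\item Buzzard and Gee \cite{BG} conjectured that local reducibility forces integral normalized slopes. Arsovski \cite{Ar} found exceptions at half-integers among crystabelline representations of normalized slope below $(p-1)/2$, and suggested that all exceptions are half-integers. This agrees with the sequence $h_n$.
\end{enumerate}
\end{remark}

\subsection{Idea of the proof}
\begin{enumerate}
\item[\textbf{I.}] The proofs in \cite{LWX,RZ} compare a Hodge bound with Atkin--Lehner duality, so they see only the vertices supplied by classical weights. We keep the Mahler basis estimate of \cite{LWX}, but use no classical forms for Theorem~\ref{T:main}. At a vertex of the tree, $U_p$ is a $\GL_2(\ZZ_p)$-equivariant map from the incoming to the outgoing edges. We split this map according to Serre weights, whose relevance for slopes is a main point of \cite{LTXZ}. Each part reduces to $1\times1$ and $2\times2$ blocks, and one computation modulo $T^2$ shows that the elementary divisors are the $T^{h_n}$.
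\item[\textbf{II.}] A single $U_i$ is not compact. In place of the noncommutative Newton--Hodge decomposition of \cite{RZ}, we show that $U_i(U_i-\lambda T_i^c)^{-1}$ is integral for $c\in\Sigma_{r_i}$ and generic $\lambda$. Its reduction is expressed through mod $p$ Hecke operators, and Hensel's lemma gives the decomposition.
\item[\textbf{III.}] For Theorem~\ref{T:opt} we use Ramakrishna's auxiliary primes \cite{Ra} to build a Hida family at $\fp_2$ which is residually supersingular at $\fp_1$, and whose Galois representation at $\fp_1$ varies modulo $p$. As $|T_2|\to1$, the slopes $s_1$ in this family are pushed towards the numbers $h_n$, across any other value.
\end{enumerate}

\subsection{Applications}
The refined halo conjecture of Ren and Zhao \cite[\S1.3]{RZ} predicts that, for $\varrho$ near $1$, each $s_i$ is locally constant on $\cX^{>\varrho}$ and takes values in a finite union of arithmetic progressions. Theorem~\ref{T:opt} disproves it. The next theorem shows that locally irreducible residual representations are the only obstruction. For a residual system $\fm$ of tame Hecke eigenvalues, let $\bar\rho_\fm$ be its semisimple Galois representation, and let $\cX_\fm$ be the corresponding open and closed part of $\cX$.

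\begin{theorem}\label{T:refined}
Let $p$ be odd. If $\bar\rho_\fm$ is reducible at $\fp_i$, then $s_i$ is locally constant on $\cX_\fm^{>1/p}$, with values among the $h_n$. If this holds for all $i$ and $K^p$ is $p$-neat, the piece with normalized slopes $(c_i)$ has rank $\sum_j\dim\bar S_{j,\fm}$. Here $\bar S_j$ is the space of mod $p$ forms of Definition~\ref{D:rank}, and the sum is over the $j$ with $h_{\lceil j_i/2\rceil}=c_i$ for all $i$.
\end{theorem}

Since $h_{n+p(p-1)}=h_n+(p-1)^2$, this is the refined conjecture for $\cX_\fm$, with $\varrho=1/p$. In \S\ref{S:Hilbert} we transfer the decompositions to Hilbert modular eigenvarieties.

\subsection{Further questions}
We do not prove optimality for $p\le5$, nor an analogue of Theorem~\ref{T:refined} for $p=2$. Theorem~\ref{T:opt} uses a specially chosen field and level, and we do not decide which other cuts exist for a given $F$ and $K^p$. Primes that do not split completely are not considered.

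\subsection{Structure of the paper}
Section~\ref{S:local} is local and contains the main computation. Section~\ref{S:aut} sets up automorphic forms. Theorems~\ref{T:main} and~\ref{T:refined} are proved in \S\ref{S:proof}, and Theorem~\ref{T:opt} in \S\ref{S:opt}.

\subsection{Notations}
We write $v=v_p$, with $v(p)=1$. The letter $E$ denotes a finite extension of $\QQ_p$, enlarged when necessary, with integers $\cO$ and uniformizer $\varpi$. A bar denotes reduction modulo the maximal ideal. Groups act on the right.

\section{A Hodge decomposition of the $U_p$-operator}\label{S:local}

\subsection{Notations}
\begin{itemize}
\item Put $\Lambda=\ZZ_p[[T]]$, $A=\ZZ_p[[T,\epsilon]]/(T\epsilon-p)$ and $A'=A[T^{1/2}]$. The maximal ideals of $A$ and $A'$ are $\fn$ and $\fn'$. Note that $(p,T)\Lambda\subset TA$, that $A/T=\FF_p[[\epsilon]]$, and that $A/\epsilon=\FF_p[[T]]$.
\item Let $\kappa:\ZZ_p^\times\to\Lambda^\times$ be a character with $\kappa(\exp q)=1+T$ and $\kappa(\zeta)=\zeta^r$ on $\mu_{p-1}$.
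\item Let $\Iw_Q\subset\GL_2(\ZZ_p)$ consist of the matrices with lower left entry divisible by $Q$. Put $\Iw=\Iw_q$ and $K=\Iw_{q/p}$, so that $K=\GL_2(\ZZ_p)$ for odd $p$. Put
\[
\eta=\mat p001,\quad\sw=\mat0110,\quad\sn(t)=\mat1t01,\quad\bar\sn(t)=\mat10t1,\quad\Iw'=\eta\Iw\eta^{-1}\subset K.
\]
\item A matrix $\gamma=\mat abcd$ in $\Iw$ or $\Iw\eta\Iw$ acts on functions on $\ZZ_p$ by $(f\circ\gamma)(z)=\kappa(cz+d)f\big(\frac{az+b}{cz+d}\big)$. Put $e_n=\binom zn$. For $\gamma\in\Iw$ put $\chi_n(\gamma)=\bar a^n\bar d^{\,r-n}\in\FF_p^\times$, and put $\chi_n^\sw=\chi_{r-n}$.
\item Put $\lambda_n=n-\fl{n/p}$ and $\beta_n=(n+\fl{n/p})/2$. A \emph{block} is a set $\{pk,\dots,pk+p-1\}$.
\end{itemize}

\subsection{Mahler coefficients}
The following lemma adds the leading term to an estimate of \cite[\S3]{LWX}.

\begin{lemma}\label{L:Mahler}
Let $Q\ge q$ be a power of $p$ and $T_Q=\kappa(\exp Q)-1$. For $\gamma=\mat abcd\in\Iw_Q$ write $e_n\circ\gamma=\sum_mP_{mn}e_m$. For $m\ge n$, modulo $(p,T_Q)^{m-n+1}\Lambda$,
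\[
P_{mn}\equiv\kappa(d)\Big(\frac{\det\gamma}{d^2}\Big)^n\binom mn\Big(\frac c{Qd}\Big)^{m-n}\prod_{l=n}^{m-1}(T_Q-lQ).
\]
\end{lemma}

\begin{proof}
We have $\gamma=\mat{\det\gamma/d}b0d\bar\sn(c/d)$. The first factor sends $e_n$ to $\kappa(d)(\det\gamma/d^2)^ne_n$ plus an integral combination of lower $e_l$. So we may assume $\gamma=\bar\sn(Qc)$, and then $P_{mn}\in\ZZ_p[[T_Q]]$.

Specialize to $T_Q=\exp(Qx)-1$ with $x\in\cO_{\mathbb C_p}$. Then $e_n\circ\gamma=(1+Qcz)^x\binom{z/(1+Qcz)}n$. Expanding in powers of $z$ and returning to the Mahler basis gives
\[
P_{mn}=\sum_{j\le n,\ k\ge m}[X^n]\log(1+X)^j\cdot[X^k](e^X-1)^m\cdot\binom kj(Qc)^{k-j}\prod_{l=j}^{k-1}(x-l).
\]
The $(j,k)$ term has valuation at least $(m-n)v(Q)+(n-j+k-m)\big(v(Q)-\frac1{p-1}\big)$, and $v(Q)>\frac1{p-1}$. So the term $(n,m)$ gives $P_{mn}$ up to an error smaller than $|Q|^{m-n}$. Also $|T_Q-Qx|<|Q|$. Hence the difference of the two sides in the lemma is smaller than $|Q|^{m-n}$ on the disc $|T_Q|\le|Q|$. Its coefficient of $T_Q^j$ is therefore divisible by $pQ^{m-n-j}$ for $j\le m-n$.
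\end{proof}

In particular, for $\gamma\in\Iw$ we have $P_{mn}\in T^{m-n}A$, $P_{nn}\equiv\chi_n(\gamma)$ modulo $T$, and $P_{pk,pk-1}\in T^2A$. So the following three modules are $\Iw$-stable:
\[
\cC^\inn=\widehat\bigoplus_nA\,T^{\fl{n/p}}e_n,\qquad\cC^\out=\prod_nA\,T^ne_n,\qquad\cC^\circ=\widehat\bigoplus_nA'\,T^{\beta_n}e_n.
\]

\subsection{The operator at a vertex}
For an $\Iw$-module $\cC$, let $\cC\otimes_\Iw K$ and $\cC\otimes_{\Iw'}K$ be the induced modules, where $\gamma'\in\Iw'$ acts on $\cC$ through $\eta^{-1}\gamma'\eta$. Put
\[
L^\inn=\cC^\inn\otimes_\Iw K,\quad L^\out=\cC^\out\otimes_{\Iw'}K,\quad V^\inn=\cC^\circ\otimes_\Iw K,\quad V^\out=\cC^\circ\otimes_{\Iw'}K,
\]
and $\gr_n^\inn=\chi_n\otimes_\Iw K$, $\gr_n^\out=\chi_n\otimes_{\Iw'}K$.

We fix representatives $y$ of $\Iw\backslash K$ and $y'$ of $\Iw'\backslash K$. For odd $p$ they are $y=1,\sw\sn(t)$ and $y'=\sw,\sn(t)$, with $0\le t<p$. For $p=2$ they are $y=\bar\sn(2t)$ and $y'=\sn(-t)$, with $t=0,1$. This gives bases of the four modules, and the basis vectors made from $e_n$ have \emph{degree} $n$. By Lemma~\ref{L:Mahler}, the matrix of any element of $\ZZ_p[[K]]$ has the following properties.
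\begin{enumerate}
\item[(P1)] On $L^\inn$, entries from degree $n$ to degree $m>n$ are divisible by $T^{\max(1,\lambda_m-\lambda_n)}$.
\item[(P2)] On $L^\out$, entries from degree $n$ to degree $m<n$ are divisible by $T^{n-m}$, and entries from degree $pk-1$ to degree $pk$ by $T$.
\item[(P3)] On $V^\inn$ and $V^\out$, entries between different degrees are divisible by $T^{1/2}$.
\end{enumerate}
So modulo $T$ the submodules $L^\inn_{<n}$ and $L^\out_{\ge n}$ are $K$-stable, with graded pieces $\gr_n\otimes A/T$. Moreover $\bar V^\inn=\bigoplus\gr^\inn_n$ and $\bar V^\out=\bigoplus\gr^\out_n$.

Define a $K$-equivariant map from the ``in'' side to the ``out'' side by
\[
u(f\otimes y)=\sum_{y'\,:\ yy'^{-1}\eta\,\in\,\Iw\eta\Iw}(f\circ yy'^{-1}\eta)\otimes y'.
\]
For each term write $yy'^{-1}\eta=\mat pb01\gamma$ with $0\le b<p$ and $\gamma=\mat**{qcd}d\in\Iw$. For fixed $y$, the number $b$ runs once through $\FF_p$. For fixed $y'$, so does $\bar c$. We let a polynomial $\varphi(Y)=\sum\varphi_mY^m$ \emph{placed at $y'$} denote the functional on $L^\out$ that takes the value $\varphi_m$ on $T^me_m\otimes y'$ and vanishes on the other summands. Let $\varphi^{[j]}$ be its $j$th Hasse derivative.

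\begin{lemma}\label{L:M}
We have $u(L^\inn)\subset L^\out$. For $\varphi$ placed at $y'$ and $0\le n_0<p$,
\begin{equation}\label{E:jet}
\varphi\big(u(T^je_{pj+n_0}\otimes y)\big)\equiv\chi_j(\gamma)\binom b{n_0}\varphi^{[j]}(c)\pmod\fn.
\end{equation}
Let $M$ be the matrix of $u:L^\inn\to L^\out$, and $M_{<n}$ its part in degrees $<n$. Then $M_{<pk}$ is invertible for all $k$. The matrix of $u:V^\inn\to V^\out$ is $(T^{\lambda_m/2}M_{mn}T^{\lambda_n/2})$.
\end{lemma}

\begin{proof}
Let $n=pj+n_0$. The coefficient of $e_l$ in $e_n(pz+b)$ is $[X^n](1+X)^b((1+X)^p-1)^l$. It is divisible by $p^{l-j}$ for $l>j$, and is congruent to $\binom b{n_0}$ modulo $p$ for $l=j$. So $T^je_n(pz+b)$ lies in $\cC^\out$ and is congruent to $\binom b{n_0}T^je_j$ modulo $\fn$. Applying $\gamma$ and Lemma~\ref{L:Mahler} gives \eqref{E:jet}.

The functions $\binom b{n_0}$ form a basis of the functions on $\FF_p$. A polynomial of degree $<pk$ is determined by its derivatives of order $<k$ at the points of $\FF_p$. Hence $\bar M_{<pk}$ is invertible. The last assertion is a rescaling.
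\end{proof}

\subsection{Serre weights and pairs}
For odd $p$ we use the following standard facts on principal series of $\GL_2(\FF_p)$; see \cite[\S2]{BP}. The modules $\gr_n^\inn=\Ind\chi_n$ and $\gr_n^\out\cong\Ind\chi_n^\sw$ have the same two distinct constituents. Each constituent determines the set $\{\chi_n,\chi_n^\sw\}$, and has both characters as weights of the diagonal torus. There are exact sequences
\begin{equation}\label{E:seq}
0\to\sigma_n'\xrightarrow\iota\gr_n^\inn\xrightarrow\pi\sigma_n\to0,\qquad0\to\sigma_n\xrightarrow\iota\gr_n^\out\xrightarrow\pi\sigma_n'\to0.
\end{equation}
If $\chi_n\ne\chi_n^\sw$, they are nonsplit and define $\sigma_n$ and $\sigma_n'$. If $\chi_n=\chi_n^\sw$, they split, and the constituents are a character and a twist of the Steinberg representation. In that case we let $\sigma_n$ be the character if $n\equiv-1\bmod p$, and the Steinberg twist otherwise. For $p=2$, the sequences \eqref{E:seq} exist with $\sigma_n$ and $\sigma_n'$ trivial. We allow ourselves to rescale the maps $\iota$ and $\pi$.

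Assume $p$ odd until \S\ref{S:graph}. A \emph{pair} consists of $m<m^*$ in one block with $\chi_{m^*}=\chi_m^\sw$. Then $\sigma'_m\cong\sigma_{m^*}$, and $m^*$ is the first degree after $m$ in which $\sigma_m$ or $\sigma_m'$ occurs. If $m$ does not begin a pair, they do not occur again in the block of $m$.

After subtracting $pk$, the pairs in the $k$th block are $(j,b_k-j)$ for $0\le j<b_k/2$, and $(j,b_k+p-1-j)$ for $b_k\le j<(b_k+p-1)/2$. Comparing with the definition of $h_n$, we find
\begin{equation}\label{E:h}
\begin{aligned}
h_n&=\lambda_n-\min\big(1,\tfrac{n-m}2\big)&&\text{if $(m,n)$ is a pair,}&\quad h_n&=\lambda_n&&\text{otherwise;}\\
h_{n+1}&=\lambda_n+\min\big(1,\tfrac{m-n}2\big)&&\text{if $(n,m)$ is a pair,}&h_{n+1}&=\lambda_n&&\text{otherwise.}
\end{aligned}
\end{equation}

\begin{lemma}\label{L:key}
Let $(m,m+a)$ be a pair.
\begin{enumerate}
\item The $K$-module $\ker\bar M_{<m+1}$ has $\sigma_m'$ as a constituent, and does not have $\sigma_m$.
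\item Let $a\ge2$ and work over $A/\epsilon=\FF_p[[T]]$. Let $f\in L^\inn$ have coordinates divisible by $T$ in degree $m+1$ and by $T^2$ in higher degrees. Suppose that $uf$ has coordinates divisible by $T$ in degree $m+1$ and by $T^2$ in lower degrees. Then the coordinates of $f$ in degree $m$ are divisible by $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over $\FF_p[[T]]$ throughout. Write $m=pk+m_0$, so that $m_0+a\le p-1$ and $a\equiv r-2k-2m_0$ modulo $p-1$.

\emph{Step 1: the $k$th block modulo $T^2$.} For $0\le b<p$ we have $e_{pj+n_0}(b+pz)=\binom b{n_0}e_j(z)$. So $P_k:=L^\inn_{<pk}$ is spanned by the functions that equal $T^je_j(z)$, with $j<k$, on one disc $b+p\ZZ_p$ and vanish on the others. An element of $\Iw$ permutes these discs and acts on the variable $z$ through $\Iw_{p^2}$. Lemma~\ref{L:Mahler}, with $Q=p^2$ and $T_Q=T^p$, shows that $P_k+T^2L^\inn$ is $K$-stable. It also computes the action on
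\[
B=(P_{k+1}+T^2L^\inn)/(P_k+T^2L^\inn).
\]
Define $F_j(b+pz)=b^jT^ke_k(z)$. On the disc $b$, the matrix $\bar\sn(pt)$ acts through an element of $\Iw_{p^2}$ with lower right entry $1+ptb$. Hence, modulo lower blocks and $T^2$,
\begin{equation}\label{E:F}
F_j\circ\bar\sn(pt)=F_j+tTF_{j+1}.
\end{equation}
Put $f_j=F_j\otimes\sw$, $f_j^\infty=F_j\otimes1$ and $X=-\sum_{\zeta\in\mu_{p-1}}\zeta^{-1}\sn(\zeta)$. On functions on $\FF_p$, viewed as polynomials of degree $<p$, the operator $X$ is the derivative.

The vectors $f_jX^i$ and $f_j^\infty$, for $0\le i,j<p$, form a basis of $B$ adapted to the degree $pk+j$. The torus $\mu_{p-1}^2$ acts on them by $\chi_{r-k-i-j}$ and $\chi_{k+j}$ respectively. We have $f_0^\infty X=0$, and \eqref{E:F} gives $f_jX^p=Tf_{j+1}$.

\emph{Step 2: functionals.} For $0\le j\le m_0$ choose polynomials of degree $pk+j$, placed at $1$ and at $\sw$, that kill $u(P_k)$ and reduce to $(-1)^kY^j(Y^p-Y)^k$ modulo $T$. They exist by Lemma~\ref{L:M}. Composing with $u$ gives functionals $\ell_j$ and $\ell'_j$ on $B$. Modulo $T$, the $\ell_j(\,\cdot\,X^i)$ and the $\ell_j'$ cut out $\ker\bar M_{<m+1}$, which embeds in $B/T$.

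We have $\sw\sn(t)\eta=\mat01pt$ and $\sw\sn(t)\sw\eta=\mat p0{pt}1$. So \eqref{E:jet} gives, modulo $T$,
\[
\ell_j(f_l\,\sn(t))\equiv(-1)^kt^{r-2k-j-l}\,1_{t\ne0},\qquad\ell'_j(f_0\,\sn(t))\equiv t^j,\qquad\ell_j(f_0^\infty)\equiv0^j.
\]
Taking derivatives at $t=0$, we get
\begin{equation}\label{E:fact}
\ell_j(f_lX^i)\equiv\begin{cases}(-1)^k\,i!&\text{if $i\ge1$ and $i+j+l\equiv r-2k\bmod(p-1)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Also $\ell'_j$ kills $f_0^\infty$, and kills $f_lX^i$ for $l\ge1$, exactly and not just modulo $T$.

We need one more exact vanishing: $\ell_0'(\,\cdot\,X^2)=0$. The matrix $\sn(t)$ acts on $\cC^\out\otimes\sw$ through $\bar\sn(pt)$. By \eqref{E:F}, the entry of $\bar\sn(pt)$ from $e_{pk+1}$ to $e_{pk}$ is divisible by $T$. So, modulo $T^2$, the functional $\ell'_0(\,\cdot\,\sn(t))$ comes from a polynomial of degree $\le pk$. Since it kills $P_k$, it is a multiple of $\ell_0'$, by a scalar congruent to $1$ modulo $T$. Thus $\ell_0'(\,\cdot\,X)$ is a multiple of $T\ell_0'$, and the claim follows.

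\emph{Step 3: the weight $\chi_m^\sw$.} The basis vectors of this weight and of degree $\le m$ are
\[
x_l=f_{m_0-l}X^l\ \ (0\le l\le m_0),\qquad x_{-1}=f_{m_0}X^{p-1},
\]
together with $f_0^\infty$ if $m_0+a=p-1$. For $a\ge2$ the only one of degree $m+1$ is $x'=f_{m_0+1}X^{p-2}$. By Step 2, $\ell'_{m_0}$ is a unit on $x_{m_0}$ and is zero on all the others.

For $a\le i\le a+m_0$ put $\psi_i=(-1)^k\ell_{m_0+a-i}(\,\cdot\,X^i)$. Then $\psi_i(f_0^\infty)=0$. By \eqref{E:fact} we have $\psi_i(x_l)\equiv(i+l)!$ for $l\ge0$, and $\psi_i(x_{-1})\equiv0$. If $a\ge2$, then also $\psi_i(x')\equiv0$, and $f_jX^p=Tf_{j+1}$ gives $\psi_i(x_{-1})=T(i-1)!$. The square matrix
\begin{equation}\label{E:Hankel}
\big((i+l)!\big)_{a\le i\le a+m_0,\ -1\le l<m_0}
\end{equation}
is invertible modulo $p$. Indeed, dividing row $i$ by $(i-1)!$ leaves the values of monic polynomials of degrees $0,\dots,m_0$ at distinct points of $\FF_p$.

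Modulo $T$, the vector $f_0^\infty$ is killed by all the functionals of Step 2 except $\ell_0$. So is $x_{-1}$, which is also killed by $\ell_0$ unless $m_0+a=p-1$. Together with \eqref{E:Hankel}, this shows that the $\chi_m^\sw$-eigenspace of $\ker\bar M_{<m+1}$ is a line. It is spanned by $x_{-1}$ plus a multiple of $f_0^\infty$.

If $\chi_m\ne\chi_m^\sw$, the component of this vector in degree $m$ is proportional to $\sum_tf_{m_0}\sn(t)$, which lies in the socle $\sigma_m'$. Since $\sigma_m$ also has the weight $\chi_m^\sw$, it cannot occur. If $\chi_m=\chi_m^\sw$, then $m=pk$, and the Steinberg constituent $\sigma_m$ has this weight twice. So the kernel is $\sigma'_m$. This proves (1).

The conditions in (2) are $K$-stable by (P1) and (P2). If (2) failed, it would therefore fail for some $f$ of weight $\chi_m^\sw$. The image of $f$ in $B$ is $\sum_lc_lx_l+c\,f_0^\infty+Tc'x'$, and it is killed by $\ell'_{m_0}$, $\ell_0$ and the $\psi_i$. The first gives $c_{m_0}=0$. Then $(Tc_{-1},c_0,\dots,c_{m_0-1})$ is killed by a matrix congruent to \eqref{E:Hankel}, so it is zero modulo $T^2$. Finally $\ell_0$ gives $c\equiv0$. Thus $f$ is zero in $B/T$, a contradiction.
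\end{proof}

\subsection{A normal form}
For a Serre weight $\tau$, let $\se_\tau\in\ZZ_p[[K]]$ be a primitive idempotent attached to $\tau$. Thus $\dim W\se_\tau$ is the multiplicity of $\tau$ in any finite smooth $\FF_p[K]$-module $W$. Let $N(\tau)$ be the set of $n$ with $\tau\in\{\sigma_n,\sigma_n'\}$. Put $h(\tau,n)=h_n$ if $\tau=\sigma_n$, and $h(\tau,n)=h_{n+1}$ if $\tau=\sigma_n'$. A \emph{$\tau$-pair} is a pair $(m,m^*)$ with $\tau=\sigma_m'$. Distinct $\tau$-pairs are disjoint.

\begin{proposition}\label{P:normal}
There are bases $(v_n)$ of $V^\inn\se_\tau$ and $(w_n)$ of $V^\out\se_\tau$, indexed by $N(\tau)$, with the following properties.
\begin{enumerate}
\item $\bar w_n\in\gr_n^\out$ and $\bar v_n\in\gr_n^\inn$, except that for $p\mid n$ the vector $\bar v_n$ may also have a component of degree $n-1$.
\item $u(v_n)=T^{h(\tau,n)}w_n$, unless $n$ belongs to a $\tau$-pair with $m^*-m\le2$.
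\item For such a $\tau$-pair, $u$ maps $\langle v_m,v_{m^*}\rangle$ to $\langle w_m,w_{m^*}\rangle$ by $T^{h_{m+1}}$ times a matrix that reduces to $\mat\alpha\beta\gamma0$. Here $\beta\gamma\ne0$, and $\alpha=0$ if and only if $m^*=m+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n\in N(\tau)$ take a $\ZZ_p$-combination of the $e_n\otimes y$ whose reduction spans $\gr_n^\inn\se_\tau$, and apply $\se_\tau$ to it. Do the same on the out side. By (P1)--(P3), after scaling by $T^{\fl{n/p}}$, $T^n$ or $T^{\beta_n}$, these vectors form bases of the $\se_\tau$-parts of all four modules.

Let $M^\tau$ be the matrix of $u:L^\inn\se_\tau\to L^\out\se_\tau$, and let $\Delta_n(\tau)$ be its principal minor in degrees $<n$. Modulo $T$, this is the determinant of the $\se_\tau$-part of the $K$-map $M_{<n}$. By Lemmas~\ref{L:M} and~\ref{L:key}(1), $\Delta_n(\tau)$ is a unit unless $m<n\le m^*$ for a $\tau$-pair, in which case it lies in $\fn$.

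\emph{Step 1: for a $\tau$-pair, $T$ divides $\Delta_{m+1}(\tau)$.} Suppose not, and work over $\FF_p((\epsilon))$.

First let $\chi_m\ne\chi_m^\sw$. Take $n=m^*$ if $m^*$ ends its block, and $n=m$ otherwise. In the first case $\sigma_m$ and $\sigma_m'$ do not occur in the block after $m^*$, and in the second they do not occur in the block before $m$. So $\Delta_n$ and $\Delta_{n+1}$ are nonzero for both of them. Consider the $K$-module of $f\in L^\inn_{\le n}$ with $uf\in L^\out_{\ge n}$. It surjects onto $\gr_n^\inn$ and onto $\gr_n^\out$, and neither kernel has $\sigma_n$ or $\sigma'_n$ as a constituent. The two kernels are therefore equal, and $\gr_n^\inn\cong\gr_n^\out$. This is impossible, since the socles differ.

Now let $\chi_m=\chi_m^\sw$, so that $m=pk$ and $\tau$ is a character. The $K$-map $L^\inn/L^\inn_{<m}\to\gr_m^\out\to\tau$ induced by $u$ kills the image of $\sn(1)-1$. The line $\tau\subset\gr_m^\inn$ is spanned by a combination of $e_m\otimes1=(e_{m+1}\otimes1)(\sn(1)-1)$ and $(e_m\otimes\sw)(\sn(1)-1)^{p-1}$. So the map vanishes on this line, which says that $\Delta_{m+1}(\tau)=0$.

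\emph{Step 2: elimination.} Over $A$ we can write $M^\tau=\mathsf L\mathsf D\mathsf U$, with $\mathsf L$ lower unipotent, $\mathsf U$ upper unipotent, and $\mathsf D$ block diagonal and invertible. The blocks of $\mathsf D$ have size one, except for a block $\mat{T\alpha}\beta\gamma\delta$ for each $\tau$-pair. In such a block $\beta$ and $\gamma$ are units.

If $m^*-m\ge2$, then $\alpha$ is a unit. Otherwise, let $f$ be the $m$th column of $\mathsf U^{-1}$, reduced modulo $\epsilon$. By (P1) and (P2), it would contradict Lemma~\ref{L:key}(2).

The entry of $\mathsf L$ from degree $pk-1$ to degree $pk$ lies in $\fn$. Indeed, the column of $\mathsf L$ of index $pk-1$ reduces to an element of $u(\bar L^\inn_{<pk})\cap\bar L^\out_{\ge pk-1}$. Such an element is killed by $(Y^p-Y)^k$, which has no term $Y^{pk-1}$. So its coordinates of degree $pk$ vanish, and (P2) gives the claim.

\emph{Step 3: rescaling.} Let $\mathsf E=\mathrm{diag}(T^{\lambda_n/2})$. The matrix of $u$ on $V^\inn\se_\tau$ is
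\[
(\mathsf E\mathsf L\mathsf E^{-1})(\mathsf E\mathsf D\mathsf E)(\mathsf E^{-1}\mathsf U\mathsf E).
\]
The outer factors are integral, and we use them to change bases. The first reduces to the identity. So does the last, apart from its entries from degree $pk$ to degree $pk-1$. This gives (1).

A block of size one contributes $T^{\lambda_n}$ times a unit. A $\tau$-pair with $m^*-m=a$ contributes
\[
T^{\lambda_m}\begin{pmatrix}T\alpha&T^{a/2}\beta\\T^{a/2}\gamma&T^a\delta\end{pmatrix}.
\]
For $a\le2$ this has the form (3). For $a\ge3$, unipotent matrices congruent to $1$ make it diagonal, with entries $T^{\lambda_m+1}$ and $T^{\lambda_{m^*}-1}$ up to units. By \eqref{E:h}, all the exponents are as claimed.
\end{proof}

\subsection{The graph of $u$}\label{S:graph}
Fix a local homomorphism $A'\to\cO$ with $T\ne0$, and extend scalars along it. For $0\ne t\in\cO$ put $c=v(t)/v(T)$ and
\[
\Gamma_t=\{(f,g)\in V^\inn\times V^\out:\ uf=tg\}.
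\]
If $c$ is one of the $h_n$, we take $t=T^c$. If $p=2$, we assume $c\in\ZZ$. Let $J\subset\cO$ be a proper ideal that contains $\fn'$ and the elements of valuation $\ge|c-h_n|v(T)$, for all $h_n\ne c$. For example, $J=(\varpi)$ will do.

\begin{corollary}\label{C:graph}
We have $\Gamma_t/J=\bar\Gamma_c\otimes\cO/J$ for a $K$-submodule $\bar\Gamma_c\subset\bar V^\inn\times\bar V^\out$ that depends only on $\kappa$ and $c$. It contains $\gr_n^\inn\times0$ for large $n$. Filter it by degree, increasingly for odd $p$ and decreasingly for $p=2$. The graded piece of degree $n$ is $0\times\gr_n^\out$ if $h_{n+1}<c$, and $\gr_n^\inn\times0$ if $h_n>c$. The remaining pieces are as follows.
\begin{enumerate}
\item[(a)] If $h_m<c<h_{m+1}$, the piece of degree $m$ is $\sigma_m'\times\sigma_m$. In this case $\bar\Gamma_c=\mathcal K\times\mathcal I$ is a product, with $\mathcal I=\bigoplus_{n<m}\gr_n^\out\oplus\sigma_m$.
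\item[(b)] If $c\in\Sigma_r$ and $h_m<c=h_{m+1}<h_{m+2}$, the pieces of degrees $m$ and $m+1$ are given by $f_m=\iota\pi g_m$ and $g_{m+1}=\iota\pi f_{m+1}$. For $c=0$ take $m=-1$ and omit the first.
\item[(c)] If $c=h_{m+1}=h_{m+2}$, then $(m,m+2)$ is a pair. In the three degrees $m,m+1,m+2$ taken together, $g_{m+1}$ is the image of $f_{m+1}$ under an isomorphism, and
\[
f_m=\iota\xi,\quad g_{m+2}=\iota\xi,\quad\text{where }\xi=\pi g_m+\pi f_{m+2}\in\sigma'_m=\sigma_{m+2}.
\]
\item[(d)] If $c=h_{m+1}\notin\ZZ$, then $(m,m+1)$ is a pair. In the degrees $m,m+1$ taken together, the conditions are $\pi g_m=\pi f_{m+1}$, and $f_m=\iota\xi$, $g_{m+1}=\iota\xi$ for some $\xi\in\sigma_m'=\sigma_{m+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p$ be odd. A submodule is determined by its $\se_\tau$-parts. By Proposition~\ref{P:normal}, the $\se_\tau$-part of $\Gamma_t/J$ has a basis with one element for each $n\in N(\tau)$. It is $(\bar v_n,0)$ if $h(\tau,n)>c$, it is $(0,\bar w_n)$ if $h(\tau,n)<c$, and it is $(\bar v_n,\overline{uv_n/t})$ if $h(\tau,n)=c$. The modules listed have these $\se_\tau$-parts, once $\iota$ and $\pi$ are suitably scaled. In (c) this uses $\alpha\ne0$: the equations $g_m=\alpha f_m+\beta f_{m+2}$ and $g_{m+2}=\gamma f_m$ can be solved for $f_m$ and $g_{m+2}$.

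Let $p=2$ and $c=k$. Write $-$ and $+$ for the degrees $<2k$ and $\ge2k$. Since $M_{<2k}$ is invertible, the equation $G=MF$ is equivalent to $(F_-,G_+)=N(G_-,F_+)$ for an integral matrix $N$. Then $uf=T^kg$ becomes $(f_-,g_+)=\mathsf EN\mathsf E(g_-,f_+)$, with $\mathsf E=\mathrm{diag}(T^{|\lambda_n-k|/2})$. Modulo $\fn'$ only the degrees $2k-1$ and $2k$ survive.

In \eqref{E:jet}, $c$ now indexes $y$ and $b$ indexes $y'$. We read off three entries of $\bar N$.
\begin{itemize}
\item The $k$th derivative of $(Y^2-Y)^k$ is $1$ at both points of $\FF_2$. So the $2\times2$ matrix $\bar N_{2k,2k}$ has all entries $1$.
\item For $\deg\varphi<2k$, the coefficient of $Y^{2k-1}$ is $\sum_c\varphi^{[k-1]}(c)$ plus lower derivatives. So $\bar N_{2k-1,2k-1}$ has all entries $1$.
\item The expression of $\varphi^{[k]}(c)$ in terms of lower derivatives does not depend on $b$, so it involves only $n_0=0$. Hence $\bar N_{2k-1,2k}=0$.
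\end{itemize}
The matrix with all entries $1$ is $\iota\pi$, so we obtain (b).
\end{proof}

\section{Automorphic forms for definite quaternion algebras}\label{S:aut}

\subsection{Spaces of forms}\label{S:forms}
For a module $W$ over an open subgroup $H\subset\prod_i\GL_2(\ZZ_p)$, let $S(W)$ be the module of functions $\phi:D^\times\backslash D_f^\times/K^p\to W$ with $\phi(xh)=\phi(x)h$ for $h\in H$. Totally positive units of $F$ will act trivially on all our modules $W$.

We call $K^p$ \emph{$p$-neat} if, in each group $x^{-1}D^\times x\cap K^p\prod_i\GL_2(\ZZ_p)$, the totally positive units have index prime to $p$. Then $S$ is exact. This holds for small $K^p$ by \cite[Lemma~7.1]{Hi}. It always holds for $p\ge5$, because $\zeta_p+\zeta_p^{-1}\notin F$. Forms of level $K^p$ are forms of any smaller level, so the statements about slopes reduce to the $p$-neat case. We assume from now on that $K^p$ is $p$-neat.

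Let $(\nu,\mu)\in\cW^{>1/p}(E)$, with $T_i^{1/2}\in E$. Let $\cC_i$ be the specialization of $\cC^\circ$ at $\kappa_i$, with the action twisted by $\nu_i\circ\det$, where $\nu_i(p)=1$. All modules of \S\ref{S:local} are twisted in the same way at the place $i$. Put
\[
\cS=S\big(\widehat\bigotimes_i\cC_i\big),\qquad U_i\phi(x)=\sum_{\delta\in\Iw\backslash\Iw\eta\Iw}\phi(x\delta^{-1})\circ\delta\quad(\delta\text{ at }\fp_i).
\]
Then $\bar\cS=\bigoplus_nS(\bigotimes_i\chi_{n_i})$, and only finitely many distinct summands occur. The eigenvariety is built from locally analytic forms with the same formulas. For $p=2$, the use of $\Iw_4$ instead of $\Iw_2$ does not change it \cite[Proposition~11.1]{Bu}.

\begin{lemma}\label{L:fibre}
The finite slope part of $\cS[1/p]$ is the space of finite slope overconvergent forms of weight $(\nu,\mu)$.
\end{lemma}

\begin{proof}
By Amice's theorem \cite[Th\'eor\`eme~I.4.7]{Co}, a function is locally analytic if and only if its Mahler coefficients are $O(\prod_i|T_i|^{\theta_in_i})$ for some $0<\theta_i\le1$. So elements of $\cS$ are locally analytic. Conversely, by Lemma~\ref{L:M} the Mahler matrix of $U_i$ has entries divisible by $T_i^{\max(0,m-\fl{n/p})}$. Hence $U_i$ replaces $\theta_i$ by $\min(p\theta_i,1)$ and keeps the other $\theta_j$. A finite slope form therefore has all $\theta_i=1$, and so lies in $\cS[1/p]$.
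\end{proof}

\subsection{Hecke operators}
Fix $i$. We write $S'$ for any functor $W\mapsto\se\,S(W\otimes W')$, where $W$ is a module at $\fp_i$, $W'$ is a module at the other places above $p$, and $\se$ is an idempotent made from Hecke operators away from $\fp_i$. Such a functor is exact. The formulas
\[
\phi^\inn(x)=\sum_y\phi(xy^{-1})\otimes y,\qquad\phi^\out(x)=\sum_{y'}\phi(xy'^{-1}\eta)\otimes y'
\]
identify $S'(\cC_i)$ with $S'(V^\inn)$ and with $S'(V^\out)$. Likewise they identify $S'(\chi_n)$ with $S'(\gr_n^\inn)$ and with $S'(\gr_n^\out)$. For fixed $y'$, the elements $yy'^{-1}\eta$ in the definition of $u$ represent $\Iw\backslash\Iw\eta\Iw$. Hence
\begin{equation}\label{E:uU}
u\circ\phi^\inn=(U_i\phi)^\out.
\end{equation}

By \eqref{E:seq}, $S'(\sigma_n)$ and $S'(\sigma_n')$ are both submodules and quotients of $S'(\chi_n)$. The composites $\pi\iota$ are Hecke operators $\sT_{\sigma_n}$ on $S'(\sigma_n)$ and $\sT_{\sigma_n'}$ on $S'(\sigma_n')$. Each has the same kernel and cokernel as the sum of the two inclusions,
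\[
\jmath_n:S'(\sigma_n')\oplus S'(\sigma_n)\to S'(\chi_n).
\]

For odd $p$ and a pair $(m,m^*)$, we have
\begin{equation}\label{E:z}
\sT_{\sigma_{m^*}}=z\,\sT_{\sigma_m'},
\end{equation}
where $z$ is a nonzero scalar times a central translation. Indeed, let $\Pi$ be translation by $\sw\eta$. It maps $S'(\chi_m)$ to $S'(\chi_{m^*})$, and $\phi^\out$ corresponds to $(\Pi\phi)^\inn$. So, up to scalars, the two operators are $\pi\Pi^{-1}\iota$ and $\pi\Pi\iota$, and $\Pi^2$ is central.

\begin{definition}\label{D:rank}
At each place put $\tau_{2n}=\sigma_n$ and $\tau_{2n+1}=\sigma_n'$. For $j\in\ZZ_{\ge0}^I$ let $\bar S_j=S(\bigotimes_i\tau_{j_i})$. This is a finite-dimensional space of mod $p$ forms with commuting operators $\sT_i=\sT_{\tau_{j_i}}$. Split it into parts on which each $\sT_i$ is invertible or nilpotent. The \emph{label} of a part at $i$ is
\[
h_{\lceil j_i/2\rceil}\ \text{ if $\sT_i$ is invertible,}\qquad\tfrac12\big(h_{\fl{j_i/2}}+h_{\fl{j_i/2}+1}\big)\ \text{ if $\sT_i$ is nilpotent.}
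\]
We let $d_C$ be the total dimension, over all $j$, of the parts whose label at $i$ lies in $C_i$ for every $i$.
\end{definition}

\subsection{Forms of weight two}\label{S:two}
Let $p$ be odd, and lift $\chi=\chi_n$ to its Teichm\"uller character. We define an operator $\Theta$ at $\fp_i$ in characteristic zero.

If $\chi\ne\chi^\sw$, let $\Theta=U_i+U_i'$ on forms with coefficients in $\chi$, where $U_i'$ is the operator of $\Iw\eta^{-1}\Iw$. Then $U_iU_i'=U_i'U_i=p$. Modulo $p$, the operators $U_i$ and $U_i'$ come from the unique nonzero maps between $\gr_n^\inn$ and $\gr_n^\out$. So they are the two composites $\iota\pi$.

If $\chi=\chi^\sw$, let $\Theta$ be the spherical Hecke operator on forms with coefficients in the character of $K$ that extends $\chi$. Up to a unit, it reduces to $\sT$ on the one-dimensional constituent.

In both cases, $\det\Theta$ kills the cokernel of $\jmath_n$ modulo any ideal containing $p$. Moreover $\jmath_n$ is bijective modulo $\varpi$ if and only if $\det\Theta$ is a unit.

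\begin{lemma}\label{L:two}
Let $f$ be a classical eigenform of parallel weight two as above, with $\Theta f=\theta f$.
\begin{enumerate}
\item $\bar\rho_f$ is irreducible at $\fp_i$ if and only if $v(\theta)>0$.
\item Let $0<\delta\le\min(v(\theta),\frac12)$. Modulo the elements of valuation $\ge\delta$, the restriction of $\rho_f$ to $G_{F_{\fp_i}}$ is an unramified twist of the trivial deformation of its reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(\theta)=0$, then $f$ is ordinary or factors through the norm, and the reduction is reducible. Let $v(\theta)>0$. By local--global compatibility \cite{Sk}, the local representation is potentially Barsotti--Tate of type $\chi$, and both Frobenius eigenvalues $x_1,x_2$ have positive valuation.

For $\chi\ne\chi^\sw$, Savitt \cite[Theorems~6.11 and~6.22]{Sa} shows that its reduction is irreducible and depends only on $\chi$, up to unramified twist. He also shows that the representations with this type, reduction and a fixed determinant are the specializations $X_j\mapsto x_j$ of a family over $W(\FF)[[X_1,X_2]]/(X_1X_2-p\cdot\text{unit})$, with $\FF$ a finite field. Here $v(x_1),v(x_2)\ge\delta$.

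For $\chi=\chi^\sw$, Fontaine--Laffaille theory \cite{FL} gives the same statements, with a family over $W(\FF)[[X]]$ and $X\mapsto\theta$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{An integral resolvent}
Fix $i$ and $0\ne t\in\cO$. By \eqref{E:uU}, the forms with values in $\Gamma_t$ at $\fp_i$ are the pairs $(\phi,\psi)\in\cS^2$ with $U_i\phi=t\psi$. On this module put $\Phi_\lambda=\pr_2-\lambda\,\pr_1$, for $\lambda\in\cO^\times$.

If $\Phi_\lambda$ is a bijection onto $\cS$ modulo $\varpi$, then it is a bijection. In that case $U_i-\lambda t$ is invertible on $\cS[1/p]$, and
\[
R=U_i(U_i-\lambda t)^{-1}=\pr_2\circ\Phi_\lambda^{-1}
\]
preserves $\cS$. An eigenvalue $a$ of $U_i$ gives the eigenvalue $a/(a-\lambda t)$ of $R$. This reduces to $1$ if $v(a)<v(t)$, to $0$ if $v(a)>v(t)$, and to neither if $v(a)=v(t)$.

\begin{proposition}\label{P:res}
Let $c\in\Sigma_{r_i}$ and $t=T_i^c$. There is a finite set $\Xi\subset\bar\FF_p$, independent of the weight, such that for $\bar\lambda\notin\Xi$ the following hold.
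\begin{enumerate}
\item $\Phi_\lambda$ is bijective, and $\bar R$ is killed by a nonzero polynomial.
\item Let $S'$ be a mod $p$ functor with all $S'(\chi_n)$ finite-dimensional. The generalized $1$-eigenspace of $\bar R$ on $S'(\bar\cC_i)$ has the same dimension as the parts of $\bigoplus_jS'(\tau_j)$ with label $<c$. The part on which $\bar R$ is invertible has the same dimension as those with label $\le c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\bar\Phi_\lambda$ respects the filtration of Corollary~\ref{C:graph}. On a graded piece of dimension $d$, let $P(\lambda)$ be its determinant. If $P\ne0$, then for $\bar\lambda$ not a root of $P$, the operator $\bar R$ has the eigenvalue $0$ with multiplicity $\mathrm{ord}_0P$ and the eigenvalue $1$ with multiplicity $d-\deg P$.

Put $d_n=\dim S'(\chi_n)$, and let $o(\tau)$ be the dimension of the invertible part of $\sT_\tau$. Up to a constant, $P=1$ in the degrees with $h_{n+1}<c$, and $P=\lambda^{d_n}$ in those with $h_n>c$. In case (b), the two remaining determinants are
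\[
\det(1-\lambda\sT_{\sigma_m'})\qquad\text{and}\qquad\lambda^{d_{m+1}-\dim S'(\sigma_{m+1})}\det(\sT_{\sigma_{m+1}}-\lambda).
\]
In case (c), the middle degree gives a polynomial of degree $d_{m+1}$ with nonzero constant term. Using $(g_m,f_{m+2})$ as coordinates, the outer degrees give
\[
\lambda^{d_{m+2}}\det\big(1-\lambda\sT_{\sigma_m'}-\lambda^{-1}\sT_{\sigma_{m+2}}\big).
\]
By \eqref{E:z}, the last determinant is a product of factors $1-(\lambda+z\lambda^{-1})x$ with $z\ne0$, one for each eigenvalue $x$ of $\sT_{\sigma_m'}$.

So $P$ is never zero. Let $n$ be the top degree in (b) or (c). In both cases these degrees contribute $d_m-o(\sigma_m')$ to the eigenvalue $1$ and $d_n-o(\sigma_n)$ to the eigenvalue $0$. These are the dimensions of their parts with label $<c$ and with label $>c$. This proves (2).

For (1), apply the computation to the functors $S(-\otimes\bigotimes_{j\ne i}\chi_{n_j})$. There are finitely many of them, and they do not depend on the weight. Let $\Xi$ be the set of roots of the resulting polynomials. Finally, $\bar R$ vanishes in large degree, so it is killed by a polynomial.
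\end{proof}

\subsection{The decomposition}
\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Let $c\in\Sigma_{r_i}$ and put $b=a_i/T_i^c$. By Proposition~\ref{P:res} and Lemma~\ref{L:fibre}, $\bar b(x)\in\Xi$ at every point $x$ with $|b(x)|=1$. After a finite extension of scalars, choose a unit $\lambda$ with $\bar\lambda\notin\Xi$. The function $b/(b-\lambda)$ on $\cX^{>1/p}$ is bounded by $1$, and its reduction takes finitely many values. The reduction of a connected affinoid is connected, so this reduced function is constant on it.

Thus exactly one of $s_i<c$, $s_i=c$, $s_i>c$ holds on each connected affinoid. This gives the decomposition.

The map $(w,\prod_ia_i):\cX\to\cW\times\mathbb G_m$ is finite. Over an affinoid $\Omega\subset\cW^{>1/p}$, the image of $\cX_C$ lies in the product of $\Omega$ and a closed annulus. So $\cX_C$ is affinoid and proper over $\Omega$, hence finite. The sheaf $\cM$ is flat over $\cW$ by construction, so $w_*(\cM|_{\cX_C})$ is a vector bundle.
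\end{proof}

\subsection{The ranks}
\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Fix a weight, and for each $i$ choose $c_i\in\Sigma_{r_i}$ and one of the conditions $s_i\le c_i$, $s_i<c_i$. Let $R_i$ be the operator of Proposition~\ref{P:res}. Let $\se_i$ be the idempotent $\lim R_i^{n!}$ in the first case, and $1-\lim(1-R_i)^{n!}$ in the second. The limits exist because $\bar R_i$ generates a finite ring.

The $\se_i$ commute, and $\bar\se_i$ vanishes in large degree at $i$. So $(\prod_i\se_i)\cS$ has finite rank. After inverting $p$, it is the sum of the joint generalized eigenspaces that satisfy the chosen conditions.

We compute its rank modulo $\varpi$, one place at a time. The operator $\bar R_j$ is functorial in the coefficients at the other places. It remains defined when these coefficients are Serre weights, since those embed in the modules $\gr_n$. So we may apply Proposition~\ref{P:res}(2) at $i$ to the functor $S'$ cut out at each other place $j$ either by $\bar\se_j$ or by a condition on labels. This replaces $\bar\se_i$ by the corresponding condition on the label at $i$, without changing the dimension. Once all places have been treated, inclusion--exclusion gives $d_C$.
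\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:refined}]
The tame Hecke algebra acts on $\bar\cS$ through a finite quotient, so $\cS$ has a direct summand $\cS_\fm$. By Lemma~\ref{L:two}(1), $\Theta$ is invertible on the $\fm$-part of the weight two forms with any Teichm\"uller characters at the other places. So all the $\jmath_n$ are bijective on the $\fm$-part.

Let $t$ be such that $c=v(t)/v(T_i)$ is none of the $h_n$. By Corollary~\ref{C:graph}(a), $\bar\Phi_1$ is bijective on $\bar\cS_\fm$, and $\bar R$ is the projection onto $S'(\mathcal I)$ along $S'(\mathcal K)$. In particular, $t$ is not an eigenvalue of $U_i$.

So $s_i$ takes values in the discrete set $\{h_n\}$. For rational $c$ outside this set, the loci $s_i\le c$ and $s_i\ge c$ in an affinoid are disjoint affinoids that cover it. Hence $s_i$ is locally constant.

The constituents of $\mathcal I$ are the $\tau_j$ with $h_{\lceil j/2\rceil}<c$. The rank formula follows as in the previous proof.
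\end{proof}

\section{Optimality of the decomposition}\label{S:opt}

Let $p\ge7$ and $c\notin\Sigma_r$ be as in Theorem~\ref{T:opt}. Choose $m$ with $h_m<c\le h_{m+1}$. No two consecutive $h_n$ are half-integers, so at least one of $h_m$, $h_{m+1}$ lies in $\Sigma_r$. Let $\omega$ be the mod $p$ cyclotomic character. We use only weights for which $\mu$ is the $r$th power of the Teichm\"uller character and $\nu_1$ is trivial on $\mu_{p-1}$. On a given component, such a weight is determined by $(T_1,T_2)$.

\subsection{A Hida family that moves at $\fp_1$}
In this section a residual system $\fm$ may include eigenvalues of uniformizers at primes that ramify in $D$. Let $S'(W)$ be the $U_2$-ordinary part of $S(W\,\widehat\otimes\,\cC_2)_\fm$. Its reduction modulo $\varpi$ is the ordinary part of $S(\bar W\otimes\chi_0)_\fm$, so it does not depend on $T_2$.

Suppose that $T_2=\zeta-1$ for a $p$-power root of unity $\zeta\ne1$. An ordinary form lies in the image of every power of $U_2$, so it is locally constant in the variable at $\fp_2$. Hence the space on which the operator $\Theta$ for $\chi_m$ acts consists of classical forms of parallel weight two.

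\begin{proposition}\label{P:family}
There are $F$, $D$, $K^p$, $\cW$ and $\fm$ such that this space is nonzero and, for every $\zeta$, all eigenvalues $\theta$ of $\Theta$ on it satisfy $0<v(\theta)\le v(T_2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a dihedral representation.} Let $\omega_2^e\oplus\omega_2^{pe}$ be the restriction to inertia of the irreducible reduction attached to $\chi_m$ in Lemma~\ref{L:two}. Take $F=\QQ(\sqrt\ell)$, for a prime $\ell\equiv3\bmod4$ such that $p$ splits. All units of $F$ have norm $1$.

Choose a totally positive prime element $\alpha_0$, prime to $6p$, with $N\alpha_0\not\equiv\pm1\bmod p$. Require also that $-\alpha_0$ is $1$ modulo $8$, a nonsquare modulo $\fp_1$, and a square modulo $\fp_2$. The CM field $F'=F(\sqrt{-\alpha_0})$ is ramified over $F$ at no finite place except $\alpha_0$, and has the same units as $F$. Choose a prime $\fq_0$ inert in $F'$ with $N\fq_0\equiv-1\bmod8$ and $N\fq_0\not\equiv\pm1\bmod p$.

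By class field theory there is a character $\bar\psi:G_{F'}\to\bar\FF_p^\times$, unramified outside $p\fq_0$, with the following restrictions to inertia:
\begin{itemize}
\item $\omega_2^e$ at $\fp_1$;
\item $\omega^{e_1}$ and $\omega^{e_2}$ at the two primes above $\fp_2$, where $e_1+e_2\equiv e$ and $e_1-e_2\in\{2,3\}$;
\item a character of order $N\fq_0+1$ at $\fq_0$.
\end{itemize}
Indeed, the product of these local characters is trivial on global units.

Put $\bar\rho=\Ind\bar\psi$. It is modular, has image of order prime to $p$, and is irreducible on $G_{F(\zeta_p)}$ and at $\fq_0$. Let $\mathrm{sgn}$ be the quadratic character of $F'/F$, and let $\bar\psi^-$ be the quotient of $\bar\psi$ by its conjugate. Then $\ad=\mathrm{sgn}\oplus\Ind\bar\psi^-$ is a sum of two irreducible modules. The congruences on norms give $H^0(F_v,\ad(1))=0$ for $v=\alpha_0$ and $v=\fq_0$.

\emph{Step 2: killing a Selmer group.} We follow Ramakrishna \cite{Ra}, using primes of norm $-1$ as in Thorne \cite{Th}. Call an unramified prime $\fq$ \emph{auxiliary} if $N\fq\equiv-1\bmod p$ and $\bar\rho(\mathrm{Frob}_\fq)$ has trace zero. Choose an eigenline of Frobenius. At $\fq$ write $\ad=\mathfrak t\oplus\mathfrak u\oplus\mathfrak u'$, with $\mathfrak t$ the diagonal line and $\mathfrak u$ the nilpotent line that kills the eigenline. The unramified classes form the line $H^1(F_\fq,\mathfrak t)$.

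For a finite set $Q$ of auxiliary primes, consider deformations of $\bar\rho$ in characteristic $p$, with constant determinant, that are
\begin{itemize}
\item trivial at $\fp_1$, and reducible at $\fp_2$ with a given residual line;
\item arbitrary at $\alpha_0$ and $\fq_0$, and unramified outside $p\alpha_0\fq_0Q$;
\item Steinberg at $\fq\in Q$, that is, an extension of the two constant characters with the chosen line as subobject.
\end{itemize}
Their tangent space is a Selmer group $\Sel_Q$, whose condition at $\fq\in Q$ is the line $H^1(F_\fq,\mathfrak u)$. The dimension of the local condition minus $h^0$ is $2$ at $\fp_2$, is $-1$ at each real place, and is $0$ elsewhere. So the Greenberg--Wiles formula \cite[Theorem~2.19]{DDT} gives $\dim\Sel_Q=\dim\Sel_Q^\perp$.

Let $G'\subset G_F$ be the common kernel of $\bar\rho$ and $\omega$. Its index is prime to $p$, so restriction to $G'$ is injective on cohomology. Let $g_0$ act on $\bar\rho$ with trace zero, with $\omega(g_0)=-1$. Primes with Frobenius in $G'g_0$ are auxiliary.

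Suppose first that $0\ne\xi\in\Sel_Q\cap H^1(\mathrm{sgn})$. Inertia at $\fq_0$ and above $\fp_2$ supplies $g_0\in G_{F'}$ with $\bar\psi^-(g_0)=\omega(g_0)=-1$. Then $\mathfrak t=\mathrm{sgn}$, and Chebotarev's theorem gives $\fq$ at which $\xi$ is nonzero. Adding $\fq$ to $Q$ strictly shrinks $\Sel_Q\cap H^1(\mathrm{sgn})$. So we may assume that this intersection is zero.

Now suppose $0\ne\xi\in\Sel_Q$, and take $0\ne\xi'\in\Sel_Q^\perp$. Let $g_0$ be a complex conjugation. Then $\mathfrak t\subset\Ind\bar\psi^-$, and $\mathfrak u$ has a nonzero component in both summands of $\ad$. So the projection of $\xi$ to $\mathfrak t$, and the pairing of $\xi'$ with $\mathfrak u$, are nonzero homomorphisms on $G'$. Two cosets of subgroups of index at least $p$ do not cover $G'$. Hence there is $\fq$ at which $\xi$ is nonzero and $\xi'$ is not orthogonal to $H^1(F_\fq,\mathfrak u)$.

Relax the condition at $\fq$ to $H^1(F_\fq,\mathfrak t\oplus\mathfrak u)$. This lowers the dimension of the dual Selmer group by one, so by the Greenberg--Wiles formula it does not change the Selmer group. Therefore $\Sel_{Q\cup\{\fq\}}$ is the proper subspace of $\Sel_Q$ of classes that vanish at $\fq$. Repeating this, we reach $\Sel_Q=0$. Then every deformation satisfying the conditions above is trivial.

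\emph{Step 3: automorphic forms.} We use the following case of a theorem of Breuil and Diamond \cite[Th\'eor\`eme~3.2.2]{BD}. Let $p\ge7$, and let $\bar\rho$ be modular and irreducible on $G_{F(\zeta_p)}$. Suppose that local lifts are given at a finite set of places containing the $p$-adic and the ramified ones. Suppose that they are potentially semistable with Hodge--Tate weights $0,1$ above $p$, and that their determinants agree on inertia with a global lift of $\det\bar\rho$ that is cyclotomic up to finite order. Then $\bar\rho$ comes from an eigenform of parallel weight two, unramified outside this set, with the same inertial types and monodromy as the given lifts. It is ordinary above $p$ exactly where they are, and has the same residual stable lines at the ordinary and Steinberg places.

We take a nonordinary lift of type $\chi_m$ at $\fp_1$, an ordinary lift of tame type at $\fp_2$, Steinberg lifts at $Q$, and Teichm\"uller lifts twisted by unramified characters at $\alpha_0$ and $\fq_0$. Let $D$ ramify at infinity, at $Q$, and also at $\fq_0$ if $|Q|$ is odd. The resulting form transfers to $D$, at a level $K^p$ that is maximal away from $\alpha_0\fq_0$. Let $\fm$ be its residual system, including the eigenvalues of uniformizers at $Q$. Choose $\nu_2$ on $\mu_{p-1}$ so that its ordinary vector at $\fp_2$ has character $\chi_0$. Then the space in the proposition is nonzero.

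Let $f$ be an eigenform in this space. By Lemma~\ref{L:two}(1), $v(\theta)>0$. Suppose that $v(\theta)>v(T_2)$, and choose $\delta$ with $v(T_2)<\delta\le\min(v(\theta),\frac12)$. Twist $\rho_f$ by a character of $p$-power order, unramified at $p$, so that its determinant is constant modulo $p$. Reduce it modulo the elements of valuation $\ge\delta$.

By Lemma~\ref{L:two}(2) and local--global compatibility, the result satisfies the conditions of Step 2. So it is the trivial deformation. But the ratio of its two diagonal characters at $\fp_2$ takes the value $1+T_2\ne1$ on wild inertia. This is a contradiction.
\end{proof}

\subsection{The limiting slopes}
Fix $T_1$ with $v(T_1)\le\frac12$. In the next lemma, slopes are the values of $s_1$ on $S'(\cC_1)$.

\begin{lemma}\label{L:limit}
Let $\delta>0$ be small, and let $T_2=\zeta-1$ with $\zeta$ of sufficiently large order.
\begin{enumerate}
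\item There is no slope in $[h_m+\delta,h_{m+1}-\delta]$.
\item If $h_m\in\Sigma_r$, there is a slope in $(h_m,h_m+\delta)$. If $h_{m+1}\in\Sigma_r$, there is one in $(h_{m+1}-\delta,h_{m+1})$.
\item If $h_{m+1}\notin\Sigma_r$, there is no slope in $(h_{m+1}-\delta,h_{m+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\vartheta=\det\Theta$. By Proposition~\ref{P:family}, $v(\vartheta)$ is positive and tends to $0$ as the order of $\zeta$ grows.

Let $t$ have $c'=v(t)/v(T_1)$ in the interval in (1), and let $J$ be the ideal of elements of valuation $\ge\delta v(T_1)$. Corollary~\ref{C:graph}(a) applies, since the twist by $\nu_1$ is trivial modulo $T_1$. Modulo $J$, the map $\Phi_1$ is triangular. Its diagonal blocks are invertible, except for the square matrix $\jmath_m$, whose cokernel is killed by $\vartheta$. Once $v(\vartheta)<\delta v(T_1)$, it follows that $\Phi_1$ is invertible after inverting $p$, and that $\vartheta\Phi_1^{-1}$ is integral. This proves (1).

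Lift the projection onto $S'(\mathcal I)$ along $S'(\mathcal K)$ to an $\cO$-linear idempotent $\se$ of $S'(\Gamma_t)$. Then $\pr_2\equiv\Phi_1\se$ modulo $J$. So $\Phi_1^{-1}R\Phi_1=\Phi_1^{-1}\pr_2$ is integral and is congruent to $\se$ modulo $\varpi$. The number of slopes below $c'$ is therefore the dimension of $S'(\mathcal I)$ modulo $\varpi$.

Compare this with Proposition~\ref{P:res}(2). If $h_m\in\Sigma_r$, the number of slopes in $(h_m,c')$ is the dimension of the nilpotent part of $\sT_{\sigma_m}$. If $h_{m+1}\in\Sigma_r$, the number in $(c',h_{m+1})$ is that of the nilpotent part of $\sT_{\sigma_m'}$. Both are positive, because $\vartheta$ is not a unit. This proves (2).

For (3), take $t=T_1^{h_{m+1}}$, and let $J$ be the ideal of elements of valuation $\ge v(T_1)/4$. Suppose that $U_1\psi=\lambda t\psi$, with $\psi$ primitive and $-\delta v(T_1)<v(\lambda)<0$. Put $\phi=\lambda^{-1}\psi$, so that $(\phi,\psi)\in S'(\Gamma_t)$, and work modulo $J$.

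The graded pieces of degree $>m+1$ show that $\psi$ has degree $\le m+1$. By Corollary~\ref{C:graph}(d), we have $\phi_m=\iota\xi$, $\psi_{m+1}=\iota\xi$ and $\pi\psi_m=\pi\phi_{m+1}$. Multiplying the last equation by $\lambda^{-1}$ gives $\sT_{\sigma_m'}\xi=\lambda^{-2}\sT_{\sigma_{m+1}}\xi$. By \eqref{E:z} we get $\sT_{\sigma'_m}\xi=0$, and hence $\vartheta\xi=0$.

So $\vartheta\lambda^{-1}\psi$ has degree $<m$. In degrees $n<m$ the graded piece is $0\times\gr_n^\out$, so each further multiplication by $\lambda^{-1}$ lowers the degree. Thus $\vartheta\lambda^{-m-1}\psi\equiv0$ modulo $J$. This is impossible for small $\delta$ and $v(\vartheta)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{T:opt}]
Take the data of Proposition~\ref{P:family}. Suppose that, for some $\varrho$, the locus $s_1<c$ is a union of connected components of $\cX^{>\varrho}$. Let $C_1$ be the cell that contains $c$, and let $C=(C_1,\{0\})$. Fix $T_1$ with $|T_1|>\varrho$, $v(T_1)\le\frac12$ and $2d_Cv(T_1)<-\log_p\varrho$. Let $T_2$ vary in the annulus $\varrho<|T_2|<1$.

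Over this annulus, the bundle of Theorem~\ref{T:main} for $C$ splits according to residual systems, and according to whether $s_1<c$. If $h_m\in\Sigma_r$, put $h=h_m$ and let $\mathcal N$ be the summand for $\fm$ with $s_1<c$. Otherwise put $h=h_{m+1}$ and let $\mathcal N$ be the summand for $\fm$ with $s_1\ge c$. By Lemma~\ref{L:limit}, $\mathcal N$ is nonzero, and all its slopes tend to $h$ along the weights $T_2=\zeta-1$.

The function $\det(U_1|\mathcal N)$ has no zero on the annulus. So its valuation is an affine function of $v(T_2)$ with integral slope. Since $C_1$ has length at most $2$, this valuation varies by at most $2d_Cv(T_1)$. By the choice of $T_1$, it must be constant.

The mean of $s_1$ on $\mathcal N$ is therefore constant, and hence equal to $h$. But $h$ is an endpoint of the open interval $C_1$, which contains all the slopes. This contradiction proves the theorem.
\end{proof}

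\section{Application to Hilbert modular eigenvarieties}\label{S:Hilbert}

Let $p$ be odd, and let $\cX_{\GL_2/F}$ be the cuspidal Hilbert modular eigenvariety over $\cW$, of any tame level $\Gamma_1(\mathfrak N)$ prime to $p$.

\begin{corollary}
The space $\cX_{\GL_2/F}^{>1/p}$ is a disjoint union of spaces $\cX_C$ finite over $\cW^{>1/p}$, indexed by tuples of cells $C_i$ of $\Sigma_{r_i}$, with $s_i\in C_i$ on $\cX_C$. Where the residual representation is reducible at $\fp_i$, the function $s_i$ is locally constant, with values among the $h_n$.
\end{corollary}

\begin{proof}
Ren and Zhao \cite[\S6]{RZ} combine $p$-adic Jacquet--Langlands transfer with quadratic base change. This gives a morphism from $\cX_{\GL_2/F}$ to the eigenvariety of a definite quaternion algebra over a totally real field $F_1\supset F$, of degree at most two over $F$, in which $p$ splits completely. At a prime of $F_1$ above $\fp_i$, this morphism preserves $\kappa_i$, $a_i$ and the local residual representation.

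Pull back the decompositions of Theorems~\ref{T:main} and~\ref{T:refined} along it. The pieces are open and closed and have bounded slopes. They are therefore finite over $\cW^{>1/p}$, as in the proof of Theorem~\ref{T:main}(1).
\end{proof}

\end{document}
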